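\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Rint}{\R_{\mathrm{int}}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\TC}{\mathrm{TC}^0}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Li}{Li}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{examples}[lem]{Examples}
\newtheorem{problem}[lem]{Open problem}
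\newtheorem*{proviso*}{Proviso}

\title{Ordered fields closed under integration\\ and threshold circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study what becomes definable when an ordered field is closed under
integration with parameters. Let $\Rint$ be the smallest expansion of the real
field in which the integrals over $[0,1]$ of definable analytic functions are
definable. This structure is o-minimal, and we show that its computational
power is that of uniform threshold circuits of constant depth and polynomial
size, the class $\TC$. All its definable numbers and analytic functions can be
computed in $\TC$, and a set $A$ of natural numbers, written in unary, is in
$\TC$ if and only if $\sum_{n\in A}b^{-n^c}$ is definable for some integers
$b\ge4$, $c\ge1$. The four arithmetic operations and $\int_0^1$ already suffice
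to express these numbers. We deduce that a definably complete field closed
under integration, Archimedean or not, is undecidable and admits no recursive
bound on the number of connected components of its definable sets, in contrast
with the Pfaffian closure of the real field.
\end{abstract}

\textit{Key words:} parametric integration; definably complete structures;
o-minimality; threshold circuits; theta functions\\
\indent\textsl{MSC2020:} Primary 03C64; Secondary 03D35, 03D78, 68Q15.

\tableofcontents

\section{Introduction}

Recall that the Pfaffian closure of an o-minimal expansion of the real field is
again o-minimal \cite{speissegger}, and that every continuous function on an
interval which is definable in it has a definable primitive. Fornasiero and
Servi \cite{FS} carried this theorem over to definably complete Baire
structures. Since these form a recursively axiomatized class, they obtained
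recursive bounds on the topology of the sets definable in the Pfaffian closure
of the real field \cite[\S10]{FS}. Their last open problem asks whether an
arbitrary o-minimal field can be enlarged so that its functions can be
integrated.

The Pfaffian closure supplies primitives one at a time. To integrate in several
variables, or to have primitives in every model of a theory (as in \cite{HPP}),
one needs more: $\int_0^1f(x,t)\,dt$ must be definable as a function of~$x$.
Such integrals are well understood for subanalytic $f$ \cite{CLR}, but little
is known about what happens when integration and first-order definition are
applied alternately. One would like to know which numbers and functions arise,
and whether decidability, or at least effective o-minimality, can survive.

\bigskip

In Section~\ref{sec:main} we introduce the smallest structure $\Rint$ on the
real field which is closed under integration of analytic functions over compact
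intervals. It is o-minimal, and it is contained in every structure on the real
field closed under integration. Our main result identifies its computational
power with the complexity class $\TC$. Every definable number, and every
definable analytic function, can be computed in $\TC$
(Theorem~\ref{thm:upper}). Conversely, integration performs every computation
of this class: a sequence of integers $(a_n)$ is computable in $\TC$ if and
only if $\sum a_nz^{n^c}$ is definable near $0$ for some~$c$
(Theorem~\ref{thm:main}). The definition of $\Rint$ mentions no integer
variables, no recursion and no bound on resources.

The converse is proved in Sections~\ref{sec:theta} and~\ref{sec:coef}.
Inverting elliptic integrals gives a theta series, and contour integrals then
allow us to add, multiply and sum sequences of Taylor coefficients under
polynomial constraints on the indices. These operations have bounded degree in
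the coefficients, whereas testing whether a sum vanishes does not. The decisive
step is Lemma~\ref{lem:power}, which passes from a sequence $a(k)$ to the
double sequence $a(k)^l$. With it we can nest negations and counting
quantifiers to any depth. The upper bound is proved in Section~\ref{sec:upper}.

In Section~\ref{sec:lift} we transfer the construction to all definably
complete fields closed under integration. In Section~\ref{sec:effective} we
show that each of them is undecidable, has no recursive bound on numbers of
connected components, and has no recursively enumerable o-minimal subtheory
(Theorem~\ref{thm:undec}). Hence no structure closed under integration shares
the effectivity established in \cite{BS04,FS,binyamini} for Pfaffian and
log-Noetherian functions, or the decidability established in \cite{dmiller} for
generic functions and, conditionally, in \cite{MW} for exponentiation.

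\bigskip

The closest earlier construction is due to Kaiser \cite{kaiser}, who closes the
algebraic power series under antiderivatives and related operations, and
obtains a countable real closed field containing the periods. Upper bounds on
the complexity of periods were given in \cite{yoshinaga,TZ}. Algebraic and
elementary functions were known to be computable in $\TC$, see \cite{jerabek}
and the references there; our upper bound follows the same power series method.
Polynomial time has been characterized by differential equations with a bound
on the length of the solution \cite{BGP}. Expressing Diophantine conditions by
integrals of theta series is the starting point of the circle method, and
undecidability was drawn from Taylor coefficients of solutions of partial
differential equations in \cite{adler,DL}. The use of strict convexity in
Lemma~\ref{lem:power} is borrowed from Behrend's construction \cite{behrend}.

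Two limitations should be stated. We do not know whether the exponent $c$ can
be dispensed with. Nor do we decide whether some o-minimal structure is closed
under integration of \emph{all} its continuous functions: the lower bound and
the undecidability apply to any such structure, but the upper bound is proved
for analytic integrands only.

\subsection{Notation}

In this paper ``definable'' means ``definable \emph{without} parameters''. We
identify $\C^n$ with $\R^{2n}$. A \emph{box} is a product of non-degenerate
closed intervals with rational endpoints. Functions of $0$ variables are
allowed, and are identified with numbers.

We write $[P]$ for $1$ if the statement $P$ is true and for $0$ otherwise. For
$k\in\N^r$ we put $\abs k:=\sum k_i$ and $\norm k^2:=\sum k_i^2$. We denote by
$\N[k]$ the polynomials in $k$ with coefficients in~$\N$; they are
non-decreasing in each variable.

\subsection{Threshold circuits}

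By $\TC$ we mean the class of relations and functions computed by
DLOGTIME-uniform families of circuits of constant depth and polynomial size,
made of negations and majority gates. We need only two facts about it.

\begin{proviso*}
Arguments which range over $\N$ are written in unary. All other data, including
the values of integer-valued functions, are written in binary. Rational numbers
are given as fractions, and polynomials by the full list of their coefficients.
\end{proviso*}

\begin{fact}[{\cite{HAB}; see also \cite[\S\S1--2]{jerabek}}]\label{fact:arith}
The $\TC$ functions are closed under composition and under parallel application
to the entries of a list. They include comparison and rounding in~$\Q$, the
field operations in $\Q(i)$, sums of lists, powers with exponent in~$\N$,
factorials, binomial coefficients, and products of lists of integer polynomials
in one variable.
\end{fact}

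\begin{fact}[{\cite{BIS}, \cite[Theorem~1.17]{immerman}}]\label{fact:logic}
A set of binary words is in $\TC$ if and only if it is defined by a first-order
sentence with majority quantifiers, whose variables range over the positions of
the word, and whose atomic relations are the order, the graphs of addition and
multiplication, and ``position $x$ carries a~$1$''.
\end{fact}

\begin{dfn}
A function $f$ is \emph{$\TC$ on} a set $X\subseteq\C^n$ if some $\TC$
function, given $x\in X\cap\Q(i)^n$ and $m\in\N$, returns an element of $\Q(i)$
within $2^{-m}$ of $f(x)$. For $n=0$ we speak of a \emph{$\TC$ number}.
\end{dfn}

\section{Integration of analytic functions}\label{sec:main}

We consider two ways of closing under integration, one with first-order
definitions and one without.

\begin{dfn}\label{def:Rint}
The definable sets of $\Rint$ form the smallest family of subsets of the spaces
$\R^n$ which contains the order and the graphs of addition and multiplication,
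is closed under first-order definitions, and obeys the following rule.
\begin{itemize}
\item[(I)] If $B$ is a box, $f$ is real analytic near $B\times[0,1]$, and the
restriction of $f$ to $B\times[0,1]$ is definable, then the function
$x\mapsto\int_0^1f(x,t)\,dt$ on $B$ is definable.
\end{itemize}
\end{dfn}

The globally subanalytic sets obey (I) and form an o-minimal structure
\cite{dries}, so $\Rint$ is o-minimal.

\begin{dfn}
A \emph{quadrature class} is a collection $\Cc$ of holomorphic functions,
defined on open subsets of the spaces $\C^n$, such that:
\begin{enumerate}
\item[(Q1)] $\Cc$ contains the polynomials over $\Q(i)$, and $1/z$ on
$\C\setminus\{0\}$;
\item[(Q2)] $\Cc$ is closed under restriction to open sets, and contains every
function which belongs to $\Cc$ near each point of its domain;
\item[(Q3)] $\Cc$ is closed under composition;
\item[(Q4)] if $U$ is open and the domain of $f\in\Cc$ contains $U\times[0,1]$,
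then the function $z\mapsto\int_0^1f(z,t)\,dt$ on $U$ is in~$\Cc$.
\end{enumerate}
We denote by $\Qc$ the smallest quadrature class.
\end{dfn}

Thus a function of $\Qc$ is given locally by a finite expression made of
variables, constants from $\Q(i)$, the four arithmetic operations
and~$\int_0^1$. Our aim is to prove the next two theorems.

\begin{thm}\label{thm:upper}
Every number definable in $\Rint$ is a $\TC$ number. If $f$ is real analytic on
a connected open set $V\subseteq\R^n$, and its restriction to some box is
definable in $\Rint$, then $f$ is $\TC$ on every box contained in~$V$.
\end{thm}

\begin{thm}\label{thm:main}
For a sequence $(a_n)_{n\in\N}$ of integers, the following are equivalent:
\begin{enumerate}
\item the function $n\mapsto a_n$ is in $\TC$;
\item for some integer $c\ge1$, the series $\sum_na_nz^{n^c}$ converges near
$0$ to a function in~$\Qc$;
\item for some integer $c\ge1$, this series converges near $0$, and the
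restriction of its sum to some interval around $0$ is definable in $\Rint$.
\end{enumerate}
If all the $a_n$ are $0$ or $1$, these conditions are also equivalent to:
\begin{enumerate}
\item[4.] for some integers $c\ge1$ and $b\ge4$, the number
$\sum_na_nb^{-n^c}$ is definable in $\Rint$.
\end{enumerate}
\end{thm}

\begin{examples}
Primality is in $\TC$ for unary inputs. Hence, for suitable $b$ and~$c$, the
sum of $b^{-p^c}$ over all primes $p$ is obtained from rational functions by
finitely many arithmetic operations and integrations over $[0,1]$. On the other
hand, $\TC$ is contained in logarithmic space. So if membership of $n$ in a set
$A$ cannot be decided in space $O(\log n)$, none of the numbers
$\sum_{n\in A}b^{-n^c}$ with $b\ge4$ is definable in $\Rint$.
\end{examples}

We first collect the closure properties which come from Cauchy's formula.

\begin{lem}\label{lem:cauchy}
Let $\Cc$ be a quadrature class.
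\begin{enumerate}
\item Let $\gamma$ be a path in $\C$ which is closed or has endpoints in
$\Q(i)$. If $U$ is open and the domain of $f\in\Cc$ contains $U\times\gamma$,
then $\int_\gamma f(z,u)\,du$ is in $\Cc$ on~$U$.
\item $\Cc$ contains the constant $2\pi i$ and is closed under partial
derivatives.
\item Let $F=(F_1,\dots,F_d)$ have components in $\Cc$, with $F(a,b)=0$ and
$\partial F/\partial y$ invertible at $(a,b)\in\C^n\times\C^d$. Then the
solution $y=g(z)$ of $F(z,y)=0$ with $g(a)=b$ has components in $\Cc$ near~$a$.
\item $\Cc$ contains $\exp$ and the local branches of the logarithm and of the
square root.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $z$ near a given point, Cauchy's theorem lets us replace $\gamma$ by a
polygon with vertices in $\Q(i)$. Apply (Q4) to each side.

(2) We have $2\pi i=\oint du/u$. Derivatives are given by Cauchy's formula.

(3) If $d=1$, then
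\[
g(z)=\frac1{2\pi i}\oint y\,\frac{\partial_yF(z,y)}{F(z,y)}\,dy
\]
along a small circle around~$b$. In general, solve one equation for one
unknown, substitute in the others, and use induction on~$d$.

(4) Near $a\in\Q(i)\setminus\{0\}$, a branch of $\log z$ is the integral of
$du/u$ along a path from $1$ to $a$, plus
$\int_0^1(z-a)\,dt/(a+t(z-a))$. This covers a neighbourhood of every non-zero
point. The other two functions are given by~(3).
\end{proof}

\section{The theta series}\label{sec:theta}

The only special function we need is
\[
\Theta(x,y):=\sum_{m\in\Z}x^{m(m+1)/2}\,y^{m(m-1)/2}
=\sum_{i,j\in\N}\bigl[i+j=(i-j)^2\bigr]\,x^iy^j .
\]

\begin{prop}\label{prop:theta}
The function $\Theta$ belongs to $\Qc$ near the origin.
\end{prop}

\begin{proof}
For $\omega=(\omega_1,\omega_2)$ with
$\operatorname{Im}(\omega_2/\omega_1)>0$, let $\wp(u;\omega)$ be the
Weierstrass function of the lattice $\Z\omega_1+\Z\omega_2$. It satisfies
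$\wp'^2=4\wp^3-g_2\wp-g_3$, where $g=(g_2,g_3)$ is a holomorphic function
of~$\omega$.

\begin{claim}
The functions $g_2,g_3$ are in $\Qc$.
\end{claim}

Fix $\omega^0$. Choose $u_0$ such that the segments from $u_0$ to
$u_0+\omega_j^0$ ($j=1,2$) avoid the zeros and poles of $\wp'$, and let
$\gamma_j$ be their images under $\wp(\cdot\,;\omega^0)$. These are closed
curves. For $h=(h_2,h_3)$ near $g(\omega^0)$, put
\[
\Pi_j(h):=\int_{\gamma_j}\frac{dv}{\sqrt{4v^3-h_2v-h_3}},
\]
where the root is the continuous determination close to $\wp'$. Cut $\gamma_j$
into short arcs, and move the division points slightly to put them in $\Q(i)$.
Lemma~\ref{lem:cauchy} then shows that $\Pi_j\in\Qc$. For $\omega$ near
$\omega^0$, Cauchy's theorem and the substitution $v=\wp(u;\omega)$ give
$\Pi(g(\omega))=\omega$. Hence the differential of $\Pi$ is invertible at
$g(\omega^0)$, and Lemma~\ref{lem:cauchy}(3) proves the claim.

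\begin{claim}
The function $\wp(u;\omega)$ is in $\Qc$ away from its poles.
\end{claim}

Near $u=0$ write $\wp=t^{-2}$, with $t=u+O(u^2)$ holomorphic. The differential
equation gives
\[
u=\int_0^1\frac{t\,ds}{\sqrt{1-g_2(st)^4/4-g_3(st)^6/4}} .
\]
By Lemma~\ref{lem:cauchy}(3), $t$ is in $\Qc$ near $(0,\omega^0)$. This proves
the claim for small $u\ne0$. If $2u$ is not a lattice point, then $\wp'(u)$ is
finite and non-zero, and $\wp(2u)=\bigl(\wp''(u)/(2\wp'(u))\bigr)^2-2\wp(u)$.
Repeated doubling reaches every point outside the lattice.

\begin{claim}
The function $E(x,q):=\prod_{m\ge0}(1-xq^m)$ is in $\Qc$ near the origin.
\end{claim}

Put $z=e^{2\pi iu}$, $q=e^{2\pi i\tau}$ and
$P(z,q):=(2\pi i)^{-2}\wp(u;1,\tau)$. Using local logarithms, we see that $P$
is in $\Qc$ on the domain $0<\abs q<\abs z<1$. There it has the expansion
\[
P(z,q)=\sum_{n\ge1}\frac{nz^n}{1-q^n}+c(q)
+\sum_{n\ge1}\frac{nq^nz^{-n}}{1-q^n},
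\]
with $c(q)$ independent of $z$ (see \cite[Theorem~I.6.2]{silverman}). The
dilogarithm
\[
\Li_2(v)=\sum_{n\ge1}\frac{v^n}{n^2}=\int_0^1\!\!\int_0^1\frac{v\,ds\,dt}{1-stv}
\]
is in $\Qc$ on the unit disc. Therefore
\[
L(x,q):=\frac1{2\pi i}\oint_{\abs z=1/2}P(z,q)\Li_2(x/z)\,\frac{dz}z
=\sum_{n\ge1}\frac{x^n}{n(1-q^n)}
\]
is in $\Qc$ for $\abs x<1/2$ and $0<\abs q<1/2$. The last series is holomorphic
at $q=0$ as well, so Cauchy's formula on the circle $\abs q=1/4$ shows that it
is in $\Qc$ near the origin. Since $E=\exp(-L)$, the claim follows.

\medskip
To conclude, use Jacobi's triple product identity
\[
\Theta(x,y)=E(-x,xy)\,E(-y,xy)\,E(xy,xy).\qedhere
\]
\end{proof}

\section{Computing with Taylor coefficients}\label{sec:coef}

In this section we prove the lower bound, in a form which also serves in
Section~\ref{sec:effective}.

\begin{thm}\label{thm:lower}
Let $r\ge0$, and let $t\mapsto Q_t$ be a $\TC$ function from $\N$ to
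$\Z[x_1,\dots,x_r]$. If $c$ is a large enough power of $2$, then
$\sum_tQ_t(x)\,w^{t^c}$ is a convergent power series in $(x,w)$, and its sum is
in $\Qc$ near the origin.
\end{thm}

\subsection{Sums and products}

\begin{dfn}
Let $\Sc$ be the collection of the functions $a:\N^r\to\C$, for $r\in\N$, whose
generating series $\sum_ka(k)z^k$ converges near the origin to a function
in~$\Qc$.
\end{dfn}

For instance, the functions $1$, $k$, $2^k$, $[k=l]$, $[k\le l]$ and, for fixed
$n$, $[k=n]$ have rational generating series over $\Q$, and so are in~$\Sc$.

\begin{lem}\label{lem:S}\
\begin{enumerate}
\item If $a:\N^r\to\C$ is in $\Sc$ and $L:\N^s\to\N^r$ is given by a matrix
with entries in $\N$, then $a\circ L\in\Sc$. In particular, we may permute or
identify variables and add dummy ones.
\item $\Sc$ is closed under pointwise sums, differences and products.
\item If $a(k,m,j)$ is in $\Sc$, so is $\sum_{j\le m}a(k,m,j)$.
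\item The functions $[s=\norm k^2]$ and, for $c$ a power of $2$, $[N=t^c]$ are
in~$\Sc$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A$ be the generating series of $a$, and $L_1,\dots,L_s$ the columns
of~$L$. For a small $\rho>0$, and for $w$ near $0$,
\[
\sum_{l}a(Ll)\,w^l=\frac1{(2\pi i)^r}\oint_{\abs{u_1}=\dots=\abs{u_r}=\rho}
\frac{A(u)}{\prod_j(1-w_ju^{-L_j})}\,\frac{du_1}{u_1}\cdots\frac{du_r}{u_r}.
\]
Apply Lemma~\ref{lem:cauchy}(1) $r$ times.

(2) Sums and differences are clear. Multiplying generating series in disjoint
variables gives $a(k)b(k')\in\Sc$, and by (1) we may put $k'=k$.

(3) By (1), $a(k,j+j',j)$ is in $\Sc$. In its generating series, identify the
two variables which correspond to $j$ and $j'$.

(4) Let $\theta(i,j):=[i+j=(i-j)^2]$, which is in $\Sc$ by
Proposition~\ref{prop:theta}. For $k\in\N$ we have
\[
[s=k^2]=\sum_{j\le s}\theta(j+k,j)\,[s=2j+k].
\]
For a tuple $k$, the function $[s=\norm k^2]$ is the sum of
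$[s=\sum_is_i]\prod_i[s_i=k_i^2]$ over $s_1,\dots,s_r\le s$. Finally,
$[N=t^{2c}]=\sum_{u\le N}[u=t^c]\,[N=u^2]$.
\end{proof}

The sums in (3) are bounded by a variable, not by a polynomial. We make room
for larger intermediate values by means of an extra variable~$N$.

\begin{lem}\label{lem:graph}
For every $P\in\N[k]$ there are $e_P\in\Sc$ and $p\in\N[k]$ such that
$e_P(k,l,N)=[l=P(k)]$ for all $k$, all $l$, and all $N\ge p(k)$.
\end{lem}

\begin{proof}
This is clear for constants and variables. Suppose that it holds for $P_1$ and
$P_2$, and put $e:=e_{P_1}(k,u,N)\,e_{P_2}(k,v,N)$. Define
\begin{align*}
e_{P_1+P_2}&:=\sum_{u,v\le N}e\cdot[l=u+v],\\
e_{P_1P_2}&:=\sum_{u,v,s,t,w\le N}e\cdot[s=u^2]\,[t=v^2]\,[w=(u+v)^2]\,
[w=s+t+2l].
\end{align*}
Both are in $\Sc$. They have the required values as soon as $N$ is at least
$(P_1(k)+P_2(k))^2$ and at least the bounds for $P_1$ and~$P_2$.
\end{proof}

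\begin{dfn}
A function $f:\N^r\to\C$ is \emph{representable} if
$f(k)=a(P_1(k),\dots,P_s(k))$ for some $a\in\Sc$ and $P_1,\dots,P_s\in\N[k]$.
\end{dfn}

\begin{lem}\label{lem:rep}\
\begin{enumerate}
\item If $f$ is representable, there are $b\in\Sc$ and $p\in\N[k]$ such that
$b(k,N)=f(k)$ whenever $N\ge p(k)$.
\item The representable functions are closed under sums, differences, products,
substitution of polynomials with coefficients in~$\N$, and bounded sums.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $b(k,N):=\sum_{l_1,\dots,l_s\le N}a(l)\prod_ie_{P_i}(k,l_i,N)$, and let
$p$ be the sum of the $P_i$ and of their bounds from Lemma~\ref{lem:graph}.

(2) Only bounded sums need an argument. Let $b$ and $p$ be given by (1) for
$f(k,m,j)$. Then $\sum_{j\le m}f(k,m,j)$ is obtained by substituting
$N=p(k,m,m)$ in the function $\sum_{j\le m}b(k,m,j,N)$, which is in~$\Sc$.
\end{proof}

\subsection{Powers and counting}

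Raising a generating series to a power convolves its coefficients. If we first
place the indices on a paraboloid, strict convexity lets us read off the
pointwise powers from this convolution.

\begin{lem}\label{lem:power}
If $f(k)$ is representable, then so is $(k,l)\mapsto f(k)^l$, where $0^0:=1$.
\end{lem}

\begin{proof}
Since polynomials can be substituted afterwards, we may assume that $f\in\Sc$.
By Lemma~\ref{lem:S}, the series $B(z,q):=\sum_kf(k)\,z^kq^{\norm k^2}$ is in
$\Qc$ near the origin. Hence so is
\[
\frac1{1-wB(z,q)}=\sum_{l}w^lB(z,q)^l=:\sum_{l,n,s}a(l,n,s)\,w^lz^nq^s ,
\]
that is, $a\in\Sc$. The number $a(l,lk,l\norm k^2)$ is the sum of the products
$f(k^1)\cdots f(k^l)$ over all $k^1,\dots,k^l\in\N^r$ such that
\[
\sum_jk^j=lk\qquad\text{and}\qquad\sum_j\norm{k^j}^2=l\norm k^2 .
\]
These two equations imply $\sum_j\norm{k^j-k}^2=0$, so their only solution is
$k^1=\dots=k^l=k$. Therefore $f(k)^l=a(l,lk,l\norm k^2)$.
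\end{proof}

\begin{lem}\label{lem:zero}
If $f$ is representable, integer-valued and bounded in absolute value by a
polynomial, then $[f(k)=0]$ is representable.
\end{lem}

\begin{proof}
The function $(1-t)^{x-1}=\sum_{m,l}\gamma(m,l)\,t^mx^l$ is in $\Qc$ near the
origin, so $\gamma\in\Sc$. By the binomial theorem,
\[
\sum_{l\le m}\gamma(m,l)\,x^l=\prod_{j=1}^m\Bigl(1-\frac xj\Bigr).
\]
This polynomial takes the value $1$ at $0$ and vanishes at $1,\dots,m$. Choose
$p\in\N[k]$ with $f^2\le p$. Then
\[
[f(k)=0]=\sum_{l\le p(k)}\gamma(p(k),l)\,f(k)^{2l},
\]
and we apply Lemmas~\ref{lem:rep} and~\ref{lem:power}.
\end{proof}

\begin{prop}\label{prop:rep}
Every $\TC$ function $f:\N^r\to\Z$ is representable.
\end{prop}

\begin{proof}
Call a relation representable if its characteristic function is. The order is
representable, and so are polynomial equations over $\Z$, by
Lemma~\ref{lem:zero}. Boolean combinations of representable relations are
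representable. If $R(k,x)$ is representable, then so is the polynomially
bounded function $S(k,m):=\#\{x<m:R(k,x)\}$, and hence also
\[
[S(k,m)>0]=1-[S(k,m)=0],\qquad
[2S(k,m)>m]=\sum_{j\le m}[2S(k,m)=m+1+j].
\]
Thus bounded existential and majority quantifiers preserve representability.

The unary code $1^{k_1}0\cdots1^{k_r}0$ of $k$ has length $\abs k+r$, and the
positions of its zeros are given by linear equations in~$k$. By
Fact~\ref{fact:logic} and induction on formulas, every $\TC$ relation on $\N^r$
is representable.

For a $\TC$ function $f$, let $\beta(k,j)$ be the $j$th binary digit of
$\abs{f(k)}$. The digits and the sign of $f$ are given by $\TC$ relations, and
for a suitable $p\in\N[k]$ we have
$f(k)=(1-2[f(k)<0])\sum_{j\le p(k)}2^j\beta(k,j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $f(t,k)$ be the coefficient of $x^k$ in $Q_t$. It is representable by
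Proposition~\ref{prop:rep}; let $b(t,k,N)$ and $p(t,k)$ be given by
Lemma~\ref{lem:rep}(1). Choose a power $d$ of $2$ such that $\deg Q_t\le t^d$
for all $t\ge2$. Let $c\ge d$ be a power of $2$, so large that $p(t,k)\le t^c$
whenever $t\ge2$ and $\abs k\le t^d$. The function
\[
(k,N)\mapsto\sum_{t,u\le N}[t\ge2]\,[N=t^c]\,[u=t^d]\,[\,\abs k\le u\,]\;b(t,k,N)
\]
is in $\Sc$, and its generating series is $\sum_{t\ge2}Q_t(x)\,w^{t^c}$. The
two remaining terms are polynomials.
\end{proof}

\section{The upper bound}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. Let $\Tc$ be the collection of the
holomorphic functions which are $\TC$ on a neighbourhood of each point of their
domain. We will show that their restrictions to real cubes generate a structure
which obeys rule~(I).

\begin{lem}[Continuation]\label{lem:cont}
Let $f$ be holomorphic on a connected open set $U\subseteq\C^n$, and $\TC$ on a
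real cube $a+[0,\eta]^n\subseteq U$, where $a\in\Q(i)^n$ and $\eta>0$. Then:
\begin{enumerate}
\item given $k\in\N^n$ and $m\in\N$, the $k$th Taylor coefficient $c_k$ of $f$
at $a$ can be computed within $2^{-m}$ in $\TC$;
\item $f\in\Tc$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $h=2^{-M}$, consider the difference quotient
\[
d_k:=\frac1{k!\,h^{\abs k}}\sum_{j\le k}(-1)^{\abs{k-j}}\binom kj f(a+hj),
\]
in multi-index notation. It is an average of $\partial^kf/k!$ over
$a+\prod_i[0,k_ih]$. By Cauchy's inequalities there is a constant $C$,
independent of $k$ and $h$, such that if $h\le C^{-\abs k-1}$, then the points
$a+hj$ lie in the cube and $\abs{d_k-c_k}\le C^{\abs k+1}h$. Take for $M$ a
large constant multiple of $m+\abs k+1$, so that this error is at most
$2^{-m-1}$. The absolute values of the weights in $d_k$ add up to at most
$(2/h)^{\abs k}$, so it suffices to compute each $f(a+hj)$ with
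$(M+1)\abs k+m+1$ binary digits. As $n$ is fixed, there are polynomially many
terms, and Fact~\ref{fact:arith} applies.

(2) On a polydisc with centre $a$ and closure in $U$, the Taylor series
converges geometrically. To evaluate $f$ there within $2^{-m}$, we need the
terms of degree $O(m)$, with coefficients known to $O(m)$ digits. By (1), $f$
is $\TC$ on this polydisc.

Let $U'$ be the non-empty open set of the points near which $f$ is $\TC$. If
$z\in U$ is in the closure of $U'$, then $z$ lies in an open polydisc with
closure in $U$ and centre in $U'\cap\Q(i)^n$. Applying the above to this centre
gives $z\in U'$. Hence $U'=U$.
\end{proof}

\begin{lem}\label{lem:T}
$\Tc$ is a quadrature class.
\end{lem}

\begin{proof}
Conditions (Q1) and (Q2) are clear, and (Q3) holds because holomorphic
functions are locally Lipschitz. For (Q4), fix $z_0\in U$. There are a
neighbourhood $U_0$ of $z_0$ and a subdivision of $[0,1]$ into finitely many
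rational intervals $J$, such that each $U_0\times J$ lies in a polydisc with
centre in $\Q(i)^{n+1}$ and closure in the domain of~$f$. On each of these,
Lemma~\ref{lem:cont}(1) produces in $\TC$ a polynomial within $2^{-m}$ of~$f$.
Integrate these polynomials exactly and add the results.
\end{proof}

Call a holomorphic function \emph{real} if it takes real values at real points.
Let $\R_\Tc$ be the expansion of the real ordered field by the restrictions to
$[0,1]^n$ of all the real functions of $\Tc$ defined near $[0,1]^n$, extended by
$0$ outside the cube. By Lemmas~\ref{lem:T} and~\ref{lem:cauchy}(2), the
following theorem applies to it.

\begin{fact}[Gabrielov \cite{gabrielov}]\label{fact:gab}
The expansion of the real ordered field by a family of restricted analytic
functions closed under partial derivatives is model complete.
\end{fact}

The next lemma is the familiar principle that definable functions are
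implicitly defined at generic points; compare \cite{wilkie}.

\begin{lem}\label{lem:generic}
Let $B\subseteq\R^n$ be a box, $n\ge0$, and let $g:B\to\R$ be definable in
$\R_\Tc$. Then $g$ agrees with a function of $\Tc$ on some box contained
in~$B$.
\end{lem}

\begin{proof}
By Fact~\ref{fact:gab}, the graph of $g$ is defined by an existential formula.
Introduce a variable for each subterm, and distinguish cases according to
whether the arguments of the restricted functions lie in the unit cube. Replace
$P>0$ by $\exists s\,(Ps^2=1)$, and $P\ge0$ by $\exists s\,(P=s^2)$. We see
that the graph is a finite union of coordinate projections of sets $Z$, each of
which is the common zero set, in an open subset of some $\R^n\times\R^p$, of
finitely many real functions of~$\Tc$.

Only countably many analytic functions are $\TC$ on a given box, and there are
countably many boxes. Hence we can choose $x_0$ in the interior of $B$ such
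that every germ of $\Tc$ at $x_0$ which vanishes at $x_0$ is zero. Choose $Z$
and $y_0$ with $(x_0,y_0)\in Z$. Let $I$ be the set of the real germs of $\Tc$
at $(x_0,y_0)$ which vanish at this point. Take $h_1,\dots,h_d\in I$, with $d$
maximal, whose differentials with respect to $y$ are linearly independent
there. By Lemma~\ref{lem:cauchy}(3), we can split $y=(y',y'')$ and solve
$h_1=\dots=h_d=0$ as $y'=\phi(x,y'')$, where the components of $\phi$ are real
and in~$\Tc$. For $h\in I$, put $\tilde h(x,y''):=h(x,\phi(x,y''),y'')$.

\begin{claim*}
For every $h\in I$, we have $\tilde h(x_0,y'')=0$ for all $y''$ near $y_0''$.
\end{claim*}

By maximality of $d$, each $\partial\tilde h/\partial y''_j$ vanishes at
$(x_0,y_0'')$. Regarded as a germ in $(x,y)$ which does not depend on $y'$, it
is therefore again in~$I$. By induction, all the derivatives of $\tilde h$ with
respect to $y''$ vanish at $(x_0,y_0'')$, and the claim follows by analyticity.

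Apply the claim to the finitely many equations $h$ of $Z$, and fix a rational
point $y_1''$ close to $y_0''$. The germs $x\mapsto\tilde h(x,y_1'')$ are in
$\Tc$ and vanish at $x_0$, so they are zero. Thus
$(x,\phi(x,y_1''),y_1'')\in Z$ for all $x$ near $x_0$, and $g(x)$ is a fixed
coordinate of this point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first prove the theorem for $\R_\Tc$ in place of $\Rint$. The assertion
about numbers is the case $n=0$ of Lemma~\ref{lem:generic}. Let $f$ be analytic
on a connected open set $V$, with a definable restriction to a box. By
Lemmas~\ref{lem:generic} and~\ref{lem:cont}, its holomorphic extension to a
connected neighbourhood of $V$ is in~$\Tc$. A box in $V$ is covered by finitely
many boxes on which $f$ is $\TC$, so $f$ is $\TC$ on it.

In particular, if $f$ is as in rule (I) for $\R_\Tc$, then $f$ extends to a
function of $\Tc$ near $B\times[0,1]$. By Lemma~\ref{lem:T} its integral is in
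$\Tc$ near $B$, and hence, after a rational rescaling of $B$, is definable in
$\R_\Tc$. So $\R_\Tc$ obeys (I), and every set definable in $\Rint$ is
definable in $\R_\Tc$.
\end{proof}

\section{Definably complete structures closed under integration}\label{sec:lift}

Recall that an expansion $\K$ of an ordered field is definably complete if
every non-empty bounded subset of $\K$ definable with parameters has a
supremum. In such a structure the mean value theorem holds for definable
functions, and continuous definable functions on closed bounded sets are
uniformly continuous (see \cite{miller} and \cite[\S1.2]{FS}). For a box $B$,
let $B(\K)$ be the set of its points in~$\K$.

\begin{dfn}
A definably complete structure $\K$ is \emph{closed under integration} if, for
every box $B$ and every continuous definable $f:B(\K)\times[0,1]\to\K$, there
is a definable function $F$ with $F(x,0)=0$ and $\partial F/\partial t=f$.
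\end{dfn}

Since $F$ is unique, it makes no difference if we allow parameters in its
definition. By compactness, $\K$ is closed under integration as soon as, in
every elementary extension, each continuous function on $[0,1]$ definable with
parameters has a primitive definable with parameters.

\begin{proviso*}
In this section and the next, $\K$ is either $\Rint$ or a definably complete
structure closed under integration.
\end{proviso*}

Let $\st$ be the standard part map, from the finite elements of $\K$ to~$\R$.

\begin{dfn}
A \emph{lift} of a continuous map $f:B\to\R^m$ on a box is a continuous
definable map $\tilde f:B(\K)\to\K^m$, with finite values, such that
$\st\tilde f(x)=f(\st x)$ for all $x\in B(\K)$.
\end{dfn}

If $\K$ expands the real field, then $f$ has a lift exactly when it is
definable.

\begin{prop}\label{prop:lift}
Let $f\in\Qc$. Every point of the domain of $f$ is interior to a box on which
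$f$ has a lift.
\end{prop}

\begin{proof}
We check that the holomorphic functions with this property form a quadrature
class. Conditions (Q1) and (Q2) are clear. For (Q3), shrink the box of the
inner map until its image is interior to the box of the outer one, and compose
the lifts.

For (Q4), fix $z_0\in U$. By compactness, there are a box $B$ with $z_0$ in its
interior and a subdivision of $[0,1]$ into finitely many rational intervals
$J$, such that $f$ has a lift on each $B\times J$. We treat separately each $J$
and the real and imaginary parts of $f$. After rescaling, we may thus assume
that $f$ is real analytic, with a lift $\tilde f$ on $B\times[0,1]$. If
$\K=\Rint$, we apply rule~(I).

Otherwise, let $F$ be the primitive of $\tilde f$ with $F(x,0)=0$. By the mean
value theorem,
\[
\abs{F(x,1)-F(x',1)}\le\sup_t\abs{\tilde f(x,t)-\tilde f(x',t)},
\]
so $F(x,1)$ is continuous. Moreover, for each $x$ and each integer $N\ge1$
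there are $t_j\in[j/N,(j+1)/N]$ such that
$F(x,1)=\frac1N\sum_{j<N}\tilde f(x,t_j)$. Hence $F(x,1)$ is finite, and its
standard part is a Riemann sum of mesh $1/N$ for $f(\st x,\cdot)$. As $N$ is
arbitrary, $\st F(x,1)=\int_0^1f(\st x,t)\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication $(1\Rightarrow2)$ is Theorem~\ref{thm:lower} with $r=0$, and
$(2\Rightarrow3)$ is Proposition~\ref{prop:lift}.

$(3\Rightarrow1)$. By Theorem~\ref{thm:upper}, the sum of the series is $\TC$
on some interval $[0,\eta]$. Use Lemma~\ref{lem:cont}(1) to compute its Taylor
coefficient of order $n^c$ within $1/4$, and round.

$(3\Rightarrow4)$. Evaluate at $1/b$, for $b$ large.

$(4\Rightarrow1)$. By Theorem~\ref{thm:upper}, $\alpha:=\sum a_nb^{-n^c}$ is a
$\TC$ number. We have $b^{n^c}\alpha=M+\varepsilon$, where $M$ is an integer
congruent to $a_n$ modulo $b$, and $0\le\varepsilon\le1/(b-1)\le1/3$. Compute
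$b^{n^c}\alpha$ within $1/8$, round to obtain $M$, and reduce modulo~$b$.
\end{proof}

\section{Failure of effective bounds}\label{sec:effective}

We apply the lower bound to the questions of effectivity raised in the
introduction. Note that the next theorem covers the o-minimal structure
$\Rint$, in which the integers are not definable.

\begin{thm}\label{thm:undec}
Let $\K$ be $\Rint$, or any definably complete structure closed under
integration. Then:
\begin{enumerate}
\item the theory of $\K$ is undecidable;
\item no recursive function of a formula $\varphi(y)$ bounds the number of
definably connected components of the subset of $\K$ defined by~$\varphi$;
\item every recursively enumerable theory in the language of $\K$ which is true
in $\K$ has a model which is not o-minimal.
\end{enumerate}
\end{thm}

\begin{proof}
We construct one function of $\Qc$ whose lift accounts for all three
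statements. A lift retains only strict inequalities between values, so we will
store the information in values at rational points.

Let $A_+$ and $A_-$ be disjoint recursively enumerable sets which no recursive
set separates. By Matiyasevich's theorem \cite{matiyasevich}, there are integer
polynomials $D_\pm$ such that $e\in A_\pm$ if and only if $D_\pm(e,v)=0$ for
some tuple $v$ of natural numbers. For $e\in A_\pm$, let $t(e)$ be the least
$t\ge e$ such that there is a solution with all entries at most~$t$. Put
$s(e,t):=\pm1$ if $e\in A_\pm$ and $t=t(e)$, and $s(e,t):=0$ otherwise. The
function $s$ is defined by bounded quantifiers, so it is in $\TC$. By
Fact~\ref{fact:arith}, so is the sequence of polynomials
\[
Q_t(x,y):=\Biggl(\,\sum_{e=1}^ts(e,t)
\prod_{\substack{1\le m\le t\\ m\ne e}}(1-mx)^2\Biggr)\prod_{m=1}^t(1-my).
\]
By Theorem~\ref{thm:lower}, for a suitable $c$ and a small rational $w>0$, the
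function $G(x,y):=\sum_tQ_t(x,y)\,w^{t^c}$ is in $\Qc$ near the origin. By
Proposition~\ref{prop:lift}, it has a lift $\tilde G$ on $[0,1/e_0]^2$, for some
integer $e_0\ge1$.

For $e\ge e_0$, let $R_e(y):=\sum_{t<e}Q_t(1/e,y)\,w^{t^c}$. This is a
polynomial over $\Q$ which can be computed from~$e$. Hence we can also compute
a formula which defines
\[
X_e:=\{y\in\K:\ 0\le y\le1/e_0,\ \ \tilde G(1/e,y)>R_e(y)\}.
\]
If $t\ge e$, all the summands of $Q_t$ except the $e$th vanish at $x=1/e$.
Therefore, for $e\in A_\pm$, there is a constant $C_e>0$ such that
\begin{equation}\label{eq:G}
G(1/e,y)-R_e(y)=\pm\,C_e\prod_{m=1}^{t(e)}(1-my).
\end{equation}
At a rational point $y\in[0,1/e_0]$ where this expression is non-zero, its sign
is that of $\tilde G(1/e,y)-R_e(y)$.

(1) For $e\ge e_0$, we have $0\in X_e$ if $e\in A_+$, and $0\notin X_e$ if
$e\in A_-$. A decision procedure for $\K$ would thus give, after finitely many
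corrections, a recursive set separating $A_+$ from $A_-$.

(2) Let $e\in A_+$, $e\ge e_0$. The sign of \eqref{eq:G} alternates on the
intervals $(1/(m+1),1/m)$, for $e_0\le m<t(e)$. So $X_e$ has at least
$(t(e)-e_0-1)/2$ definably connected components. A recursive bound on the
number of components would bound $t(e)$ recursively on $A_+$, and $A_+$ would
be recursive.

(3) Suppose that all the models of such a theory $T$ are o-minimal. By
compactness, for each formula $\varphi(y)$ there is $N$ such that $T$ proves
that $\varphi$ defines a union of at most $N$ points and intervals. We can find
such an $N$ by enumerating proofs, as in \cite[\S10]{FS}. This
contradicts~(2).
\end{proof}

\section{Conclusion}

The results above leave the following questions open.

\begin{problem}
Is there an o-minimal structure closed under integration? By
Theorem~\ref{thm:undec}, its o-minimality could not be derived from a recursive
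set of axioms in its own language. Does Theorem~\ref{thm:upper} remain true
when rule (I) is extended to all continuous integrands?
\end{problem}

\begin{problem}
Is every $\TC$ real number definable in $\Rint$? In our proof the exponent $c$
grows with the size and the depth of the circuit, because
Lemma~\ref{lem:power} finds $f(k)^l$ at an index of size about $l\norm k^2$.
\end{problem}

\begin{problem}
Are the solutions of polynomial differential equations over $\Q$, with rational
initial conditions, $\TC$ on compact intervals? By Theorem~\ref{thm:upper}, a
solution which is not could not be obtained, on any interval, by integrations
of analytic functions and first-order definitions.
\end{problem}

\end{document}
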